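\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\title[A direct proof for volume preserving mean curvature flow]{A direct proof of the existence of weak volume preserving mean curvature flow via the phase field method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{mean curvature flow, Allen--Cahn equation, phase field method}
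\subjclass[2020]{Primary 35K93, Secondary 53E10}

\begin{document}
\begin{abstract}
Takasao proved that, in dimensions two and three, solutions of Golovaty's nonlocal Allen--Cahn equation converge to a weak volume preserving mean curvature flow. His proof depends on theorems of R\"oger--Sch\"atzle and Mugnai--R\"oger. We give a short proof that needs only textbook results and works in every dimension. Integrality of the limit is obtained by counting transitions along a single line.
\end{abstract}
\maketitle

\section{Introduction}

Closed hypersurfaces $M_t=\partial U_t$ move by volume preserving mean curvature flow when their normal velocity is
\begin{equation}\label{mcf}
v=h-\lambda\nu,\qquad \lambda(t)=\frac{1}{\cH^{d-1}(M_t)}\int_{M_t}h\cdot\nu\,d\cH^{d-1},
\end{equation}
where $h$ is the mean curvature vector and $\nu$ is the inner unit normal. Smooth solutions exist for all time when the data are convex \cite{gage,huisken} or close to a sphere \cite{ES}. For general data, Mugnai, Seis and Spadaro \cite{MSS} constructed flows by minimizing movements. These solve \eqref{mcf} in the sense of distributions if $d\le7$ and the approximate perimeters converge.

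The phase field approach to \eqref{mcf} goes back to Rubinstein and Sternberg \cite{RuS}. We work with the variant due to Golovaty \cite{golovaty}. Put $\Omega:=(\R/\mathbb Z)^d$ and $W(s):=(1-s^2)^2/2$. The equation is
\begin{equation}\label{ac}
\ep\varphi^\ep_t=\ep\Delta\varphi^\ep-\frac{W'(\varphi^\ep)}{\ep}+\lambda^\ep\sqrt{2W(\varphi^\ep)}
\quad\text{in }\Omega\times(0,\infty),\qquad \varphi^\ep(\cdot,0)=\varphi^\ep_0,
\end{equation}
with the multiplier
\begin{equation}\label{lambda}
\lambda^\ep(t):=\frac{\int_\Omega\sqrt{2W(\varphi^\ep)}\,\big(-\ep\Delta\varphi^\ep+W'(\varphi^\ep)/\ep\big)\,dx}{2\int_\Omega W(\varphi^\ep)\,dx}.
\end{equation}

Takasao \cite[Theorem 2.5]{T17} showed that for $d=2,3$ a subsequence of solutions converges to a volume preserving $L^2$-flow, with no assumption on the convergence of perimeters. He bounds $\lambda^\ep$ in $L^2$ by the method of Bronsard and Stoth \cite{BS} and then applies the results of Mugnai and R\"oger \cite{MR08,MR11}. These rest on the solution by R\"oger and Sch\"atzle \cite{RS} of a modified conjecture of De Giorgi, which is the deepest part of the argument and the reason for the restriction on $d$. Later Takasao \cite{T23} obtained $L^2$-flows in all dimensions from a different, penalized equation, by adapting the parabolic arguments of Ilmanen \cite{ilmanen} and Tonegawa \cite{tonegawa}. The extension of \cite{RS} in \cite{NW} asks for diffuse mean curvature bounded in $L^q$ with $q>d-1$.

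We prove the theorem of \cite{T17}, for every $d\ge2$, without using any of these convergence results (Theorem \ref{main}). The starting point is the bound $\ep|\nabla\varphi^\ep|\le1-(\varphi^\ep)^2$. It is noted in \cite{T17}, but plays no part in the convergence proof there. With this bound, one application of the elliptic monotonicity formula gives both a lower density bound and equipartition of energy. For integrality we blow up and integrate the energy along normal lines. The stress tensor identity makes these line integrals converge almost everywhere to the multiplicity, and on a good line the energy counts the transitions between $-1$ and $1$. So we need no estimate of a positive discrepancy, no parabolic monotonicity formula, and no separation into sheets as in \cite{HT,tonegawa,RS}.

Several ingredients are borrowed. The maximum principle argument is Ilmanen's \cite{ilmanen}. The monotonicity formula and its use against the discrepancy come from \cite{ilmanen,HT,RS}. The multiplier is estimated with a test vector field as in \cite{BS,T17}, though we find the field by compactness. Lemma \ref{constancy} is a form of the strong constancy lemma, which Allard \cite{allard86} used to prove integrality of limits of varifolds; see also \cite{DDG}. For phase fields, the closest argument we know is the integrality proof of De Rosa and Pigati \cite{DP} for stable critical points, taken up in \cite[Appendix B]{LPS}. No stability is available here. The passage from fixed times to space-time follows the plan of \cite{MR08,MR11}, and we prove every step of it.

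Section 2 contains the definitions and the statement. Section 3 collects the estimates for \eqref{ac}. In Section 4 we prove integrality and then the main theorem.

\section{Preliminaries and main results}

We follow \cite{EG,simon} for geometric measure theory. A Radon measure $\mu$ is \emph{rectifiable} if $\mu=\theta\cH^{d-1}\lfloor M$ with $M$ countably $(d-1)$-rectifiable and $\theta>0$. It is \emph{integral} if also $\theta\in\mathbb N$ a.e. We write $n(x)$ for a unit normal to the approximate tangent space $T_x\mu$; its sign never matters. A field $h$ is the generalized mean curvature of $\mu$ if
\[
\int(I-n\otimes n):\nabla X\,d\mu=-\int h\cdot X\,d\mu\qquad\text{for all }X\in C^1(\Omega;\R^d).
\]

\begin{definition}[\cite{MR08}]
Let $\{\mu_t\}$ be Radon measures on $\Omega$ and $d\mu:=d\mu_t\,dt$. The family is an \emph{$L^2$-flow} on $(0,T)$ with generalized velocity $v\in L^2(\mu;\R^d)$ if the following hold. For a.e.\ $t$, the measure $\mu_t$ is rectifiable with generalized mean curvature in $L^2(\mu_t)$. We have $v\perp T_x\mu_t$ for $\mu$-a.e.\ $(x,t)$. Finally,
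\begin{equation}\label{flow}
\Big|\int(\eta_t+\nabla\eta\cdot v)\,d\mu\Big|\le C_T\|\eta\|_{C^0}\qquad\text{for all }\eta\in C^1_c(\Omega\times(0,T)).
\end{equation}
\end{definition}

Besides basic measure theory, including Besicovitch's theorems and compactness in $BV$, we use three classical results.
\begin{itemize}
\item \emph{Allard's rectifiability theorem} (\cite[5.5]{allard72}, \cite[42.4]{simon}). Let $V$ be a $(d-1)$-varifold with $|\delta V(X)|\le C\|X\|_{C^0}$ for all $X\in C^1$. Suppose that $\liminf_{R\to0}R^{1-d}\|V\|(B_R(x))>0$ for $\|V\|$-a.e.\ $x$. Then $\|V\|$ is rectifiable and $V$ is its associated varifold.
\item \emph{The Calder\'on--Zygmund inequality} (\cite[Chapter II]{stein}). If $\Gamma$ is the fundamental solution of $\Delta$ on $\R^k$ and $A\in C_c^\infty(\R^k)$, then $\cL^k(\{|\nabla^2(\Gamma*A)|>s\})\le C(k)\|A\|_{L^1}/s$ for all $s>0$. For $k=1$ this is Chebyshev's inequality.
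\item \emph{De Giorgi's structure theorem} (\cite[5.7]{EG}). If $\psi$ is a $BV$ characteristic function of $k$ variables, then $\|\nabla\psi\|=\cH^{k-1}\lfloor\partial^*\{\psi=1\}$. Up to a null set, the reduced boundary is a countable union of compact pieces of $C^1$ hypersurfaces, to which $d\nabla\psi/d\|\nabla\psi\|$ is normal.
\end{itemize}

For $\ep>0$ and a function $u:\Omega\to(-1,1)$ we set
\begin{gather*}
a:=1-u^2=\sqrt{2W(u)},\qquad e:=\frac{\ep|\nabla u|^2}{2}+\frac{a^2}{2\ep},\qquad \xi:=\frac{\ep|\nabla u|^2}{2}-\frac{a^2}{2\ep},\\
w:=-\ep\Delta u+\frac{W'(u)}{\ep}=-\ep\Delta u-\frac{2ua}{\ep},\qquad S:=eI-\ep\nabla u\otimes\nabla u .
\end{gather*}
Direct computation gives
\begin{equation}\label{stress}
\dv S=w\nabla u,\qquad \tr S=(d-1)e-\xi,\qquad |S|\le C(d)\,e.
\end{equation}
When we discuss \eqref{ac}, these symbols refer to $u=\varphi^\ep(\cdot,t)$. With $\sigma:=\int_{-1}^1(1-s^2)\,ds$, let
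\[
d\mu^\ep_t:=\sigma^{-1}e\,dx,\qquad d\mu^\ep:=d\mu^\ep_t\,dt,\qquad d\tilde\mu^\ep:=\sigma^{-1}\ep|\nabla\varphi^\ep|^2\,dxdt .
\]
Put $v^\ep:=-\varphi^\ep_t\nabla\varphi^\ep/|\nabla\varphi^\ep|^2$ where $\nabla\varphi^\ep\ne0$, and $v^\ep:=0$ elsewhere. Put also $Z^\ep:=\{\ep|\nabla\varphi^\ep|^2\ge|\xi|\}$.

Throughout, $\ep$ runs through a sequence tending to $0$. We assume that $U_0\subset\Omega$ satisfies $0<\cL^d(U_0)<1$, and that $\varphi_0^\ep\in C^2(\Omega)$ satisfies
\begin{equation}\label{data}
\begin{gathered}
|\varphi^\ep_0|<1,\qquad \ep|\nabla\varphi_0^\ep|\le1-(\varphi_0^\ep)^2,\\
\mu_0^\ep(\Omega)\le D,\qquad \varphi_0^\ep\to2\chi_{U_0}-1\ \text{ in }L^1(\Omega),
\end{gathered}
\end{equation}
with $D$ independent of $\ep$. By $\varphi^\ep$ we mean the global classical solution of \eqref{ac} (see \cite{golovaty}). It is smooth for $t>0$.

\begin{remark}\label{remdata}
The data of \cite{T17} satisfy \eqref{data}. They have the form $\tanh(\bar r_i/\ep_i)$. Here $\bar r_i$ is a smoothed signed distance to $\partial U_0^i$ with $|\nabla\bar r_i|\le1$, and the $U_0^i$ are $C^3$ sets converging to $U_0$ in volume and perimeter. The first line of \eqref{data} is then immediate. For fixed $i$ and $\ep\to0$, the function $\tanh(\bar r_i/\ep)$ tends to $2\chi_{U_0^i}-1$, and by the coarea formula its normalized energy tends to $\cH^{d-1}(\partial U_0^i)$. This gives the second line for the usual choice of $\ep_i$, small relative to $U_0^i$ (compare \cite[1.4]{ilmanen}). The construction applies to any set of finite perimeter, and we do not need the density bound assumed in \cite{T17}.
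\end{remark}

\begin{theorem}\label{main}
Let $d\ge2$ and assume \eqref{data}. Along a subsequence $\ep\to0$ the following hold, for every $T>0$ and every $\Phi\in C_c(\Omega\times[0,\infty);\R^d)$.
\begin{enumerate}
\item[(a)] There are Radon measures $\{\mu_t\}_{t\ge0}$, integral for a.e.\ $t$, such that $\mu_t^\ep\to\mu_t$ for every $t\ge0$, and $\mu^\ep\to\mu$ on $\Omega\times[0,\infty)$, where $d\mu:=d\mu_t\,dt$.
\item[(b)] There is $\psi\in BV_{loc}(\Omega\times[0,\infty))\cap C^{1/2}([0,\infty);L^1(\Omega))$ such that:
\begin{enumerate}
\item[(b1)] $\varphi^\ep\to2\psi-1$ in $L^1_{loc}(\Omega\times[0,\infty))$ and a.e.;
\item[(b2)] $\psi(\cdot,0)=\chi_{U_0}$ a.e.;
\item[(b3)] for every $t$, $\psi(\cdot,t)$ is a characteristic function with integral $\cL^d(U_0)$;
\item[(b4)] for every $t$, $\|\nabla\psi(\cdot,t)\|\le\mu_t$, and so $\spt\|\nabla\psi(\cdot,t)\|\subset\spt\mu_t$.
\end{enumerate}
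\item[(c)] $\sup_\ep\int_0^T|\lambda^\ep|^2dt<\infty$, and there is $\lambda$ with $\lambda^\ep\to\lambda$ weakly in $L^2(0,T)$.
\item[(d)] There is a vector field $g$, in $L^2(\mu)$ on $\Omega\times(0,T)$, with
\[
\lim_{\ep\to0}\frac1\sigma\iint-\lambda^\ep\sqrt{2W(\varphi^\ep)}\,\nabla\varphi^\ep\cdot\Phi\,dxdt=\int g\cdot\Phi\,d\mu .
\]
\item[(e)] $\{\mu_t\}$ is an $L^2$-flow on $(0,T)$ with generalized velocity $v=h+g$. We have $\mu^\ep(\Omega\times(0,T)\setminus Z^\ep)\to0$ and
\begin{equation}\label{vconv}
\lim_{\ep\to0}\int v^\ep\cdot\Phi\,d\tilde\mu^\ep=\lim_{\ep\to0}\int_{Z^\ep}v^\ep\cdot\Phi\,d\mu^\ep=\int v\cdot\Phi\,d\mu .
\end{equation}
There is a measurable $\theta:\partial^*\{\psi=1\}\to\mathbb N$ such that
\begin{equation}\label{law}
v=h-\frac{\lambda}{\theta}\,\nu\qquad\cH^d\text{-a.e.\ on }\partial^*\{\psi=1\},
\end{equation}
where $\nu(\cdot,t)$ is the inner unit normal of $\{\psi(\cdot,t)=1\}$.
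\item[(f)] $\int_\Omega v\cdot\nu\,d\|\nabla\psi(\cdot,t)\|=0$ for a.e.\ $t>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $d=2,3$ and the data of Remark \ref{remdata}, this is \cite[Theorem 2.5]{T17}. Our wording differs from the printed statement in three places.

(i) There the objects are extended periodically to $\R^d$. Square integrability and \eqref{flow} must then be read on $\Omega\times(0,T)$, as we have done. For a stationary ball, $g=-h$ is not square integrable over all times.

(ii) The words ``for a.e.\ $t$'' are omitted there in (a). The result from which integrality is taken, \cite[Proposition 4.4]{MR11}, holds for a.e.\ $t$. We make no claim about the exceptional times.

(iii) The limit \eqref{vconv} is printed there with $\mu^\ep$ on the whole space. Both the quoted result \cite[Lemma 4.5]{MR11} and the computation in \cite[Proposition 4.3]{T17} concern $\tilde\mu^\ep$, and the printed integral need not exist. Indeed, let $\bar r_i$ be a truncated distance, equal to constants $\pm c$ on two balls. On these balls $\ep\varphi^\ep_t=a(2\varphi^\ep/\ep+\lambda^\ep)$ at $t=0$, which is nonzero on at least one of them. On a smaller ball, $|\nabla\varphi^\ep|\le C_\ep t$. For small $t>0$ the function $\varphi^\ep(\cdot,t)$ is analytic and nonconstant, so $|v^\ep|\ge c_\ep/t$ a.e.\ there. Since $e>0$, the field $v^\ep$ is not locally $\mu^\ep$-integrable on $\Omega\times[0,\infty)$. The second limit in \eqref{vconv} shows that the printed formula is correct once a set of vanishing $\mu^\ep$-measure is removed.
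\end{remark}

\section{Energy estimates}

Constants $C$ do not depend on $\ep$ or $t$. We often write $\varphi$ for $\varphi^\ep$.

\begin{proposition}\label{propgrad}
For every $t\ge0$, the function $u=\varphi^\ep(\cdot,t)$ satisfies
\begin{equation}\label{grad}
|u|<1,\qquad \ep|\nabla u|\le a.
\end{equation}
\end{proposition}

\begin{proof}
Regard $\lambda^\ep$ as a given coefficient. Spatially constant solutions starting in $(-1,1)$ stay in $(-1,1)$, so $|\varphi|<1$ by comparison. Write $\varphi=\tanh(r/\ep)$ and $z:=|\nabla r|^2-1$. Then $\ep\nabla\varphi=a\nabla r$, and \eqref{ac} becomes $r_t=\Delta r-2\varphi z/\ep+\lambda^\ep$. As $\lambda^\ep$ does not depend on $x$,
\[
z_t=\Delta z-2|\nabla^2r|^2-\frac{4\varphi}{\ep}\nabla r\cdot\nabla z-\frac{4a}{\ep^2}|\nabla r|^2z .
\]
Initially $z\le0$ by \eqref{data}, and the maximum principle preserves this.
\end{proof}

Any function with \eqref{grad} has $|\nabla\log a|\le2/\ep$, and therefore
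\begin{equation}\label{conseq}
\xi\le0,\qquad \ep|\nabla u|^2\le e\le\frac{a^2}{\ep}\le2e,\qquad a(x)\ge\frac{a(y)}9\ \text{ if }|x-y|\le\ep .
\end{equation}

Let $G(s):=\sigma^{-1}\int_{-1}^s(1-y^2)\,dy$, a homeomorphism of $[-1,1]$ onto $[0,1]$, and set $\psi^\ep:=G(\varphi^\ep)$. Equation \eqref{ac} reads $\ep\varphi_t=-w+\lambda^\ep a$, and \eqref{lambda} says that $\int_\Omega a\varphi_t\,dx=0$. Differentiating $e$ gives
\begin{equation}\label{local}
e_t-\dv(\ep\varphi_t\nabla\varphi)=w\varphi_t .
\end{equation}
Since $\sigma\psi^\ep_t=a\varphi_t$ and $\int_\Omega w\varphi_t\,dx=-\int_\Omega\ep\varphi_t^2\,dx$, we obtain
\begin{equation}\label{energy}
\int_\Omega\psi^\ep(x,t)\,dx=\int_\Omega\psi^\ep(x,0)\,dx,\qquad
\mu_t^\ep(\Omega)+\frac1\sigma\int_0^t\!\!\int_\Omega\ep\varphi_t^2\,dxdt\le D .
\end{equation}
As in \cite{modica}, we also have
\begin{equation}\label{MM}
|\nabla\psi^\ep|=\sigma^{-1}a|\nabla\varphi|\le\sigma^{-1}e,\qquad\int_\Omega a^2\,dx\le2\sigma D\ep .
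\end{equation}
Hence any sequence $\psi^{\ep_j}(\cdot,t_j)$ with $\ep_j\to0$ is precompact in $L^1(\Omega)$. By \eqref{data}, \eqref{energy} and \eqref{MM}, each of its limits is a characteristic function with integral $\cL^d(U_0)$.

\begin{proposition}\label{proplambda}
For all small $\ep$ and all $T>0$,
\[
\int_0^T|\lambda^\ep|^2\,dt+\int_0^T\!\!\int_\Omega\frac{w^2}{\ep}\,dxdt\le C(1+T).
\]
\end{proposition}

\begin{proof}
We claim that there is $c>0$ such that, for all small $\ep$ and all $t$, some field $X$ with $\|X\|_{C^1}\le1$ satisfies $\int_\Omega X\cdot\nabla\psi^\ep(\cdot,t)\,dx\ge c$. If not, $\nabla\psi^{\ep_j}(\cdot,t_j)\to0$ in distributions for some $\ep_j\to0$ and $t_j$. An $L^1$ limit of this sequence is a constant characteristic function with integral $\cL^d(U_0)\in(0,1)$, which is impossible.

Multiply $\lambda^\ep a=\ep\varphi_t+w$ by $X\cdot\nabla\varphi$ and use \eqref{stress}:
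\[
\sigma\lambda^\ep\int_\Omega X\cdot\nabla\psi^\ep\,dx=\int_\Omega\big(\ep\varphi_t\,X\cdot\nabla\varphi-S:\nabla X\big)\,dx .
\]
Thus $|\lambda^\ep|^2\le C(1+\int_\Omega\ep\varphi_t^2\,dx)$. Moreover $w^2/\ep\le2\ep\varphi_t^2+4|\lambda^\ep|^2e$. Both estimates now follow from \eqref{energy}.
\end{proof}

We end this section with the elliptic monotonicity formula.

\begin{proposition}\label{propmono}
Let $u$ be smooth and satisfy \eqref{grad}. Fix $y\in\Omega$ and put $E(R):=\int_{B_R(y)}e\,dx$. For $0<R\le1/4$,
\[
\frac{d}{dR}\log\frac{E(R)}{R^{d-1}}\ge\frac{1}{RE(R)}\int_{B_R(y)}|\xi|\,dx-\frac1{E(R)}\int_{B_R(y)}|w||\nabla u|\,dx .
\]
\end{proposition}

\begin{proof}
Apply the divergence theorem to $S(x)(x-y)$ on $B_R(y)$. Since $S\le eI$, the boundary term is at most $RE'(R)$. By \eqref{stress} and $\xi\le0$,
\[
RE'(R)\ge(d-1)E(R)+\int_{B_R(y)}\big(|\xi|-R|w||\nabla u|\big)\,dx .
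\]
Divide by $RE(R)$.
\end{proof}

\section{Existence of $L^2$-flow}

The core of the proof is the following statement, in which time does not appear.

\begin{theorem}\label{static}
Let $d\ge2$ and $\ep\to0$. Let $u=u^\ep\in C^\infty(\Omega)$ satisfy \eqref{grad} and
\[
\sup_\ep\int_\Omega\Big(e+\frac{w^2}{\ep}\Big)dx<\infty,\qquad \sigma^{-1}e\,dx\to\mu .
\]
Then $\mu$ is integral, and $\sigma^{-1}\ep\nabla u\otimes\nabla u\,dx\to n\otimes n\,\mu$.
\end{theorem}

We need one lemma, a form of Allard's strong constancy lemma.

\begin{lemma}\label{constancy}
Let $m_j$, $f_j$ and $A_j$ be smooth scalar, vector and matrix fields on $\R^k$, supported in a fixed ball, with $\nabla m_j=\dv A_j+f_j$. Suppose that $\|A_j\|_{L^1}\to0$, that $\|f_j\|_{L^1}\le C$, and that $m_j\to m\in L^1$ in distributions. Then a subsequence of $m_j$ converges to $m$ a.e.
\end{lemma}

\begin{proof}
We have
\[
m_j=\Gamma*\Delta m_j=\sum_{i,l}\partial_i\partial_l\big(\Gamma*(A_j)_{il}\big)+\sum_i\partial_i\Gamma*(f_j)_i .
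\]
The first sum tends to $0$ in distributions. By the Calder\'on--Zygmund inequality it also tends to $0$ in measure. The second sum is precompact in $L^1_{loc}$ by the Kolmogorov--Riesz criterion, because $\nabla\Gamma\in L^1_{loc}$. It tends to $m$ in distributions, hence in $L^1_{loc}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{static}]
The asserted limit is determined by $\mu$, so we may pass to subsequences freely.

\smallskip
\emph{Step 1: an auxiliary bound.} We claim that
\[
b:=|w||\nabla u|+\frac a\ep+\ep^3|\nabla^2u|^2
\]
is bounded in $L^1(\Omega)$. The first term is at most $e+w^2/\ep$. For the second, multiply the definition of $w$ by $u$ and use $u^2a=a-a^2$:
\[
2\int_\Omega\frac a\ep\,dx=\int_\Omega\Big(\frac{2a^2}{\ep}+\ep|\nabla u|^2-wu\Big)dx\le\int_\Omega(4e+|w|)\,dx\le C.
\]
For the third, $\int_\Omega\ep^3|\nabla^2u|^2dx=\int_\Omega\ep^3(\Delta u)^2dx\le\int_\Omega(2\ep w^2+8a^2/\ep)\,dx\le C$.

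We may therefore assume that $\sigma^{-1}b\,dx\to\beta$ and $\sigma^{-1}|\xi|\,dx\to\zeta$, where $\beta$ is a finite measure and $\zeta\le\mu$.

\smallskip
\emph{Step 2: lower density and equipartition.} For $\Lambda\ge1$ let
\[
F_\ep:=\Big\{y:\ \int_{B_R(y)}b\,dx\le\Lambda\int_{B_R(y)}e\,dx\ \text{ for all }R\in(0,1/4]\Big\}.
\]
Besicovitch's covering theorem gives $\int_{\Omega\setminus F_\ep}e\,dx\le C/\Lambda$.

Let $y\in F_\ep$. Letting $R\to0$ we find $a(y)/\ep\le\Lambda e(y)\le\Lambda a(y)^2/\ep$, so $a(y)\ge1/\Lambda$. By \eqref{conseq}, $E(\ep)\ge c(d)\Lambda^{-2}\ep^{d-1}$. The last term in Proposition \ref{propmono} is at most $\Lambda$ in absolute value. Integrating from $\ep$, and using $E(1/4)\le C$, we get
\begin{equation}\label{twobounds}
E(R)\ge c_\Lambda R^{d-1}\quad(\ep\le R\le1/4),\qquad
\int_\ep^{1/4}\frac{\int_{B_R(y)}|\xi|\,dx}{E(R)}\,\frac{dR}{R}\le C_\Lambda .
\end{equation}

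Let $F$ be the closed set of subsequential limits of points $y_\ep\in F_\ep$. Every compact subset of $\Omega\setminus F$ has a neighbourhood that misses $F_\ep$ for small $\ep$. Hence $\mu(\Omega\setminus F)\le C/\Lambda$. For $y\in F$ we pass to the limit in \eqref{twobounds} at the points $y_\ep$, using the radii with $\mu(\partial B_R(y))=0$ and Fatou's lemma. This gives
\[
\liminf_{R\to0}\frac{\mu(B_R(y))}{R^{d-1}}>0,\qquad\int_0^{1/4}\frac{\zeta(B_R(y))}{\mu(B_R(y))}\,\frac{dR}R<\infty .
\]
Since $\Lambda$ is arbitrary, both hold for $\mu$-a.e.\ $y$. The second forces $d\zeta/d\mu=0$ a.e. Thus $\zeta=0$, that is, $\xi\to0$ in $L^1(\Omega)$.

\smallskip
\emph{Step 3: rectifiability.} Let $V_\ep$ be the varifold with weight $\sigma^{-1}\ep|\nabla u|^2dx=\sigma^{-1}(e+\xi)\,dx$ and planes $(\nabla u)^\perp$. By \eqref{stress},
\[
\sigma\,\delta V_\ep(X)=\int_\Omega(S+\xi I):\nabla X\,dx=\int_\Omega(\xi\dv X-w\nabla u\cdot X)\,dx .
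\]
So any limit $V$ of $V_\ep$ has $\|V\|=\mu$ and $|\delta V(X)|\le C\|X\|_{C^0}$. By Step 2 and Allard's rectifiability theorem, $\mu$ is rectifiable and $V$ is its varifold. This proves the convergence of $\ep\nabla u\otimes\nabla u$.

\smallskip
\emph{Step 4: choice of a line.} At $\mu$-a.e.\ point $x_0$, three things hold: $\mu$ has a tangent plane with multiplicity $\theta\in(0,\infty)$; $x_0$ is a Lebesgue point of $n\otimes n$; and $\beta(B_R(x_0))/\mu(B_R(x_0))$ stays bounded as $R\to0$. Fix such a point. We must show that $\theta\in\mathbb N$.

Choose coordinates $x=(x',x_d)$ with $x_0=0$ and tangent plane $\{x_d=0\}$, and write $\nabla'$ for the gradient in $x'$. For $\rho<1/4$, the function $u(\rho\,\cdot)$ satisfies \eqref{grad} with the parameter $\ep/\rho$. Its integrals of $e$, $|\xi|$ and $\ep|\nabla'u|^2$ over $B_2$ are $\rho^{1-d}$ times the original integrals over $B_{2\rho}$. For $b$ the factor is at most $\rho^{1-d}$. By Step 3, $\sigma^{-1}\ep|\nabla'u|^2dx\to(1-n_d^2)\mu$. Let first $\ep\to0$ and then $\rho\to0$. A diagonal sequence gives parameters $\ep_j\to0$ and functions $u_j$ on $B_2$ that satisfy \eqref{grad} and, with the index $j$ suppressed,
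\begin{equation}\label{blowup}
\begin{gathered}
\sigma^{-1}e\,dx\to\theta\,\cH^{d-1}\lfloor\{x_d=0\},\\
\int_{B_2}(|\xi|+\ep|\nabla'u|^2)\,dx\to0,\qquad\int_{B_2}b\,dx\le C .
\end{gathered}
\end{equation}

Take $\chi\in C_c^\infty(B_2;[0,1])$ with $\chi=1$ on $\{|x'|\le1,\ |x_d|\le1\}$, and set
\[
m_j(x'):=\int\chi e\,dx_d,\qquad A_j(x'):=\int\chi\,\ep\nabla'u\otimes\nabla'u\,dx_d .
\]
Integrate the first $d-1$ components of $\dv(\chi S)=S\nabla\chi+\chi w\nabla u$ in $x_d$. The result is $\nabla m_j=\dv A_j+f_j$ on $\R^{d-1}$, with $\|f_j\|_{L^1}\le C\int_{B_2}(e+b)\,dx\le C$. By \eqref{blowup}, $\|A_j\|_{L^1}\to0$ and $m_j\to\sigma\theta\chi(\cdot,0)$ in distributions. Lemma \ref{constancy} gives $m_j\to\sigma\theta$ a.e.\ on $\{|x'|<1\}$ along a subsequence.

By \eqref{blowup} we also have $\int_{|x_d|\ge1/2}\chi e\,dx\to0$. Pass to a subsequence along which the vanishing integrals vanish on a.e.\ vertical line, and then apply Fatou's lemma to $b$. We find a point $x'$, a constant $K$ and a further subsequence such that, on the segment $J:=\{x'\}\times[-1,1]$,
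\begin{equation}\label{line}
\int_Je\to\sigma\theta,\qquad\int_{J\cap\{|x_d|\ge1/2\}}e\to0,\qquad\int_J(|\xi|+\ep|\nabla'u|^2)\to0,\qquad\int_Jb\le K .
\end{equation}

\smallskip
\emph{Step 5: counting transitions.} Let $U(s):=u_j(x',s)$ and
\[
p:=\frac{a^2}{\ep}-\ep|U'|^2=2|\xi|+\ep|\nabla'u|^2 .
\]
Then $\int_Jp\to0$. By \eqref{grad}, both $e$ and $a|U'|$ lie between $\ep|U'|^2$ and $a^2/\ep$. Hence
\begin{equation}\label{variation}
\int_Ja|U'|\to\sigma\theta .
\end{equation}

Fix $\delta\in(0,1)$. We claim that, for large $j$, we have $a<\delta$ at both ends of $J$ and at every zero of $U'$. Suppose that $a(s_0)\ge\delta$. By \eqref{conseq}, $a\ge\delta/9$ within distance $\ep$ of $s_0$. If $s_0=\pm1$, the second integral in \eqref{line} is then at least $\delta^2/162$, which is false for large $j$. If $U'(s_0)=0$, then for $|s-s_0|\le\tau\ep$ the Cauchy--Schwarz inequality gives
\[
\ep^2|U'(s)|^2\le\tau\ep^3\int_J|U''|^2\le\tau K .
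\]
Choose $\tau=\tau(\delta,K)\le1$ so small that $p\ge\delta^2/(100\ep)$ at these points. Then $\int_Jp\ge\tau\delta^2/100$, which is again false for large $j$. The claim follows.

Thus on each component of $J\cap\{a>\delta\}$ the function $U$ is strictly monotone and runs between $-\sqrt{1-\delta}$ and $\sqrt{1-\delta}$. Each component contributes exactly
\[
\sigma_\delta:=\int_{-\sqrt{1-\delta}}^{\sqrt{1-\delta}}(1-y^2)\,dy
\]
to the integral in \eqref{variation}. The rest of $J$ contributes at most $\delta\int_J|U'|\le\delta\int_Ja/\ep\le\delta K$. Therefore $\dist(\sigma\theta,\sigma_\delta\mathbb Z)\le\delta K$. Since $\sigma_\delta\to\sigma$ as $\delta\to0$, we conclude that $\theta\in\mathbb N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We pass to subsequences without relabelling, diagonally in $T=1,2,\dots$. Part (c) follows from Proposition \ref{proplambda}. That proposition and \eqref{energy} also give
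\begin{equation}\label{L1}
\int_0^T\!\!\int_\Omega\big(|w\varphi_t|+\ep|\varphi_t||\nabla\varphi|\big)\,dxdt\le C_T .
\end{equation}

\smallskip
\emph{Step 1: the measures.} By \eqref{local} and \eqref{L1}, for each $\eta\in C^1(\Omega)$ the functions $t\mapsto\mu_t^\ep(\eta)$ have uniformly bounded variation on $[0,T]$. Apply Helly's theorem to a countable dense set of such $\eta$. Since $\mu^\ep_t(\Omega)\le D$, we get $\mu_t^\ep\to\mu_t$ for every $t$. Dominated convergence gives $\mu^\ep\to\mu$.

Put $\alpha_\ep(t):=\int_\Omega w^2/\ep\,dx$. By Proposition \ref{proplambda} and Fatou's lemma, $\liminf_\ep\alpha_\ep(t)<\infty$ for a.e.\ $t$. For these $t$, Proposition \ref{propgrad} and Theorem \ref{static} show that $\mu_t$ is integral. This proves (a).

Let $n(\cdot,t)$ be the normal of $\mu_t$. The field $n\otimes n$ is $\mu$-measurable, because $I-n\otimes n$ is a limit of normalized second moments of $\mu_t$ on small balls. For a continuous matrix field $\Theta$ on $\Omega\times[0,T]$, consider the uniformly bounded functions
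\[
Q_\ep(t):=\frac1\sigma\int_\Omega\Theta:\ep\nabla\varphi\otimes\nabla\varphi\,dx-\int_\Omega\Theta:n\otimes n\,d\mu_t .
\]
For each $K$, Theorem \ref{static} gives $Q_\ep\chi_{\{\alpha_\ep\le K\}}\to0$ a.e.\ on $(0,T)$. The set $\{t<T:\alpha_\ep(t)>K\}$ has measure at most $C_T/K$. Hence $Q_\ep\to0$ in $L^1(0,T)$. Taking $\Theta=I$ and recalling that $|\xi|=e-\ep|\nabla\varphi|^2$, we also control the discrepancy. Thus
\begin{equation}\label{tensor}
\sigma^{-1}\ep\nabla\varphi\otimes\nabla\varphi\,dxdt\to n\otimes n\,\mu,\qquad\int_0^T\!\!\int_\Omega|\xi|\,dxdt\to0 .
\end{equation}

\smallskip
\emph{Step 2: the phase.} Since $\sigma\psi^\ep_t=a\varphi_t$, the Cauchy--Schwarz inequality and \eqref{energy} give
\begin{equation}\label{psit}
\iint|\eta\,\psi^\ep_t|\,dxdt\le\sqrt{2D}\,\|\eta\|_{L^2(\mu^\ep)} .
\end{equation}
In particular $\|\psi^\ep(\cdot,t)-\psi^\ep(\cdot,s)\|_{L^1}\le\sqrt2D|t-s|^{1/2}$. By \eqref{MM} and the Arzel\`a--Ascoli theorem, $\psi^\ep\to\psi$ in $C([0,T];L^1(\Omega))$, and we may assume convergence a.e. The remark after \eqref{MM} gives (b3). Then (b1) follows from $\varphi^\ep=G^{-1}(\psi^\ep)$, and (b2) from \eqref{data}. Lower semicontinuity in \eqref{MM} gives (b4).

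In the limit, \eqref{psit} shows that $\psi_t$ is a measure with an $L^2(\mu)$ density. Together with (b4), this gives $\psi\in BV_{loc}$ and
\begin{equation}\label{ac-mu}
\|\nabla_{x,t}\psi\|\ll\mu .
\end{equation}
Part (b) is proved.

\smallskip
\emph{Step 3: the force.} We have $\sigma^{-1}\lambda^\ep a\nabla\varphi=\lambda^\ep\nabla\psi^\ep$. For $\Phi\in C^1_c$, the weak convergence of $\lambda^\ep$ and the strong convergence of $\psi^\ep$ give
\[
-\iint\lambda^\ep\nabla\psi^\ep\cdot\Phi\,dxdt\to\iint\lambda\psi\dv\Phi\,dxdt=-\iint\lambda\,\nu\cdot\Phi\,d\|\nabla\psi(\cdot,t)\|\,dt .
\]
This extends to $\Phi\in C_c$, since $\lambda^\ep\nabla\psi^\ep$ is bounded in $L^1(\Omega\times(0,T))$. By (b4), $d\|\nabla\psi(\cdot,t)\|\,dt=\kappa\,d\mu$ for a Borel function $0\le\kappa\le1$. So (d) holds with
\[
g:=-\lambda\kappa\nu,\qquad|g|\le|\lambda|,
\]
where $g=0$ on $\{\kappa=0\}$.

\smallskip
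\emph{Step 4: the velocity and the curvature.} By \eqref{L1}, we may assume that the measures $v^\ep\tilde\mu^\ep=-\sigma^{-1}\ep\varphi_t\nabla\varphi\,dxdt$ converge. By \eqref{energy} and \eqref{tensor},
\[
\Big|\int v^\ep\cdot\Phi\,d\tilde\mu^\ep\Big|^2\le\frac D\sigma\iint\ep(\nabla\varphi\cdot\Phi)^2\,dxdt\to D\int(n\cdot\Phi)^2\,d\mu .
\]
Hence the limit is $v\mu$ for some $v\in L^2(\mu;\R^d)$. By density, $|\int v\cdot\Phi\,d\mu|^2\le D\int(n\cdot\Phi)^2d\mu$ for all $\Phi\in L^2(\mu;\R^d)$. The choice $\Phi=v-(v\cdot n)n$ shows that $v\perp T_x\mu_t$ a.e. Testing \eqref{local} with $\eta$, using \eqref{L1} and letting $\ep\to0$, we obtain \eqref{flow}.

Outside $Z^\ep$ we have $e\le2|\xi|$. Considering $Z^\ep$ and its complement separately, we also find
\[
\big|\chi_{Z^\ep}\,e\,v^\ep-\ep|\nabla\varphi|^2v^\ep\big|\le(\ep\varphi_t^2)^{1/2}|\xi|^{1/2}.
\]
By \eqref{energy} and \eqref{tensor}, the assertions about $Z^\ep$ follow, and \eqref{vconv} is proved.

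Next, \eqref{stress} and \eqref{ac} give $\dv S=-\ep\varphi_t\nabla\varphi+\lambda^\ep a\nabla\varphi$. By \eqref{tensor}, $\sigma^{-1}S\,dxdt\to(I-n\otimes n)\mu$. In the limit,
\[
\int(I-n\otimes n):\nabla\Phi\,d\mu=-\int(v-g)\cdot\Phi\,d\mu\qquad\text{for all }\Phi\in C^1_c .
\]
Take $\Phi=\eta(t)X(x)$ with $X$ in a countable dense subset of $C^1(\Omega;\R^d)$. It follows that for a.e.\ $t$ the measure $\mu_t$ has generalized mean curvature $h=v-g\in L^2(\mu_t)$. So $\{\mu_t\}$ is an $L^2$-flow with velocity $v=h+g$.

\smallskip
\emph{Step 5: the motion of the phase boundary.} Let $f$ be a $C^1$ function on an open subset $O$ of $\Omega\times(0,T)$, and let $\eta\in C^1_c(O)$. Fix $\gamma\in C_c^1(\R)$ with $\gamma'(0)=1$, and insert $\eta^\delta:=\delta\,\eta\,\gamma(f/\delta)$ in \eqref{flow}. As $\delta\to0$, we have $\eta^\delta\to0$ uniformly, while $\nabla_{x,t}\eta^\delta\to\eta\,\chi_{\{f=0\}}\nabla_{x,t}f$ pointwise and boundedly. Therefore
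\[
\int_{\{f=0\}}\eta\,(f_t+v\cdot\nabla f)\,d\mu=0 .
\]
Since $\eta$ is arbitrary, the vector $(v,1)$ is tangent to any given $C^1$ hypersurface of space-time at $\mu$-a.e.\ point of that hypersurface. By De Giorgi's structure theorem and \eqref{ac-mu}, it is tangent to $\partial^*\{\psi=1\}$ at $\cH^d$-a.e.\ point. In terms of measures,
\begin{equation}\label{transport}
\psi_t=-v\cdot\nabla\psi=-v\cdot\nu\,\|\nabla\psi(\cdot,t)\|\,dt .
\end{equation}
Testing \eqref{transport} with functions of $t$ alone and using (b3), we get (f).

Finally, for a.e.\ $t$ we have $\kappa\mu_t=\|\nabla\psi(\cdot,t)\|=\cH^{d-1}\lfloor\partial^*\{\psi(\cdot,t)=1\}$. So $\theta:=1/\kappa$ equals the integer multiplicity of $\mu_t$ at $\|\nabla\psi(\cdot,t)\|$-a.e.\ point, and there $v=h+g=h-\lambda\nu/\theta$. By \eqref{transport}, the measure $\cH^d\lfloor\partial^*\{\psi=1\}=\|\nabla_{x,t}\psi\|$ is absolutely continuous with respect to $\|\nabla\psi(\cdot,t)\|\,dt$. Setting $\theta:=1$ on the remaining null set, we obtain \eqref{law}. This completes the proof of (e) and of the theorem.
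\end{proof}

\end{document}
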